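# A short variational proof of the Pastur–Shubin formula for random metrics on manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenz, Peyerimhoff and Veselić proved that a Schrödinger operator with ergodic random metric and potential on an amenable covering manifold has a self-averaging integrated density of states, given by a trace formula. Their proof rests on heat kernel estimates and Brownian motion. We replace this analysis by one elementary inequality for sums of Dirichlet eigenvalues, applied twice. The proof does not use their curvature bound, their gradient bound on the volume density, or smoothness of the random metric.

## 1. The theorem

**Geometry.** Let $(X,g_0)$ be a complete $n$-dimensional Riemannian manifold with distance $d_0$. Let a countably infinite group $\Gamma$ act on it by isometries, freely, properly discontinuously and cocompactly. Let $F$ be the closure of a polyhedral fundamental domain. We use only that $F$ is compact, that the cells $\gamma F$ cover $X$, and that their boundaries and pairwise overlaps are null sets. For finite $I\subset\Gamma$ put
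$$D_I=\operatorname{int}\bigcup_{\gamma\in I}\gamma F,\qquad \chi_I=1_{D_I},\qquad \chi_\gamma=\chi_{\{\gamma\}} .$$
Thus $\chi_I=\sum_{\gamma\in I}\chi_\gamma$ almost everywhere.

As in [LPV], an increasing sequence of finite nonempty sets $I_j\subset\Gamma$ is called *admissible* if
$$\frac{|I_j\triangle I_j\gamma|}{|I_j|}\to0\quad\text{for all }\gamma\in\Gamma,\qquad \sup_j\frac{|I_{j+1}I_j^{-1}|}{|I_{j+1}|}<\infty .$$

**Operators.** Let $\Gamma$ act ergodically, by measure preserving maps, on a probability space $(\Omega,\mathbb P)$. For each $\omega$ we are given a metric $g_\omega$ on $X$, not necessarily smooth, and a potential $V_\omega$. We assume:

* **(A1)** $g_\omega(v,v)$ and $V_\omega(x)$ are jointly measurable on $\Omega\times TX$ and $\Omega\times X$, and $0\le V_\omega\in L^1_{\rm loc}(X)$.
* **(A2)** $c^{-1}g_0\le g_\omega\le c\,g_0$ for a constant $c\ge1$.

We work in the real Hilbert space $L^2(X,\mathrm{vol}_\omega)$. The form
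$$Q_\omega(u)=\int_X\big(|du|_\omega^2+V_\omega u^2\big)\,d\mathrm{vol}_\omega$$
is closed on $\{u\in H^1(X):V_\omega^{1/2}u\in L^2\}$. For open $D\subset X$, let $\mathcal Q_\omega(D)$ be the closure of $C_c^\infty(D)$ in the form norm. The restriction of $Q_\omega$ to $\mathcal Q_\omega(D)$ defines the Dirichlet operator $H_\omega^D\ge0$ in $L^2(D,\mathrm{vol}_\omega)$. Put $H_\omega=H_\omega^X$. The last assumption is equivariance.

* **(A3)** Each $\gamma:(X,g_\omega)\to(X,g_{\gamma\omega})$ is an isometry, and $H_\omega=U_\gamma H_{\gamma^{-1}\omega}U_\gamma^{-1}$, where $(U_\gamma u)(x)=u(\gamma^{-1}x)$.

By (A2) and Rellich's theorem, $H_\omega^{D_I}$ has discrete spectrum. We write $\lambda_k(H_\omega^{D_I})$ for its eigenvalues, in increasing order and with multiplicity.

For a bounded function $w\ge0$ and a bounded operator $T\ge0$, we use the usual convention
$$\operatorname{tr}(wT):=\operatorname{tr}(w^{1/2}Tw^{1/2})=\operatorname{tr}(T^{1/2}wT^{1/2})\in[0,\infty].$$
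This quantity is additive and monotone in both $w$ and $T$. Define
$$N_\omega^I(\lambda)=\frac{\#\{k:\lambda_k(H_\omega^{D_I})<\lambda\}}{\mathrm{vol}_\omega(D_I)},\qquad 
\rho(B)=\frac{\mathbb E\operatorname{tr}\big(1_F\,1_B(H_\omega)\big)}{\mathbb E\,\mathrm{vol}_\omega(F)},\qquad N(\lambda)=\rho\big((-\infty,\lambda)\big).$$

**Theorem.** *Assume (A1)–(A3). Then $\rho$ is a well-defined Borel measure and $N$ is finite. For every admissible sequence $(I_j)$ there is a set $\Omega'$ of full measure such that*
$$\lim_{j\to\infty}N_\omega^{I_j}(\lambda)=N(\lambda)$$
*for all $\omega\in\Omega'$ and all $\lambda\in\mathbb R$ with $\rho(\{\lambda\})=0$.*

This contains the main result, Theorem 4, of [LPV]. That paper assumes in addition that the $g_\omega$ are smooth, that their volume densities have uniformly bounded gradients (M3), and that their Ricci curvatures are uniformly bounded below (M4).

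## 2. Previous proofs and what is new

**Previous proofs.** The proof in [LPV] follows the Laplace transform method of Pastur [P] and Shubin [S]. On covering manifolds, this method had been used for periodic operators in [AS, DM] and for random potentials in [PV]. The exposition [V] follows the same route, and [LPPV] quotes the result. I know of no other proof in this generality.

In $\mathbb R^n$ there are also functional-analytic approaches, based on Dirichlet–Neumann bracketing or resolvent estimates [KM, DIM, HLMW]. Later work on stronger convergence or larger classes of groups, such as [LV, PSS, DPS], treats discrete operators and metric graphs.

**What is new.** We work with the Riesz means
$$R_\omega^I(\lambda)=\sum_k\big(\lambda-\lambda_k(H_\omega^{D_I})\big)_+ .$$
Lemma 1 bounds them from below, using only the product rule and Bessel's inequality. The main observation is that this one bound supplies both of the estimates for which [LPV] need heat kernels.

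| Step | In [LPV] | Here |
|---|---|---|
| Uniform bound on local traces | Ultracontractivity, regularity of the heat kernel, Li–Yau Gaussian bounds, volume comparison | Lemma 1 on a neighbourhood of one cell |
| Removing the boundary condition | Feynman–Kac formula, exit times, parabolic maximum principle | Lemma 1 on $D_I$ |
| Measurability | Comparison of forms, an abstract criterion, truncation of $V$, monotone form convergence | A countable supremum |
| Recovering $N$ | Convergence criterion for Laplace transforms | Difference quotients |

Besides weakening the hypotheses, the argument gives a deterministic error bound that is linear in the size of the boundary (Lemma 3).

We use textbook facts such as the spectral theorem, min–max and Rellich's theorem. The only other input is Lindenstrauss's ergodic theorem, which [LPV] also quote and which cannot be avoided (Remark 1). No result proved in [LPV] is used.

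**Credit for the ingredients.** Identity (2) below is the IMS localization formula [CFKS]. The first inequality of Lemma 3 is Berezin's [B]. Pairing it with a cut-off spectral projection as a trial state is a standard semiclassical technique; see Frank and Geisinger [FG, §2], where the local traces are computed by Fourier transform. Rumin [R, §2.4] showed that a Berezin-type bound is asymptotically sharp along Følner sets for local invariant operators on discrete groups. Lemma 2 plays compactness against a Caccioppoli-type estimate, in the spirit of the dimension bounds of Colding–Minicozzi and Kleiner [K].

## 3. The deterministic estimates

In this section $\omega$ is fixed and omitted from the notation. No constant depends on it.

### A cutoff function

The set $S=\{s\in\Gamma:d_0(F,sF)\le2\}$ is finite and contains the identity. For finite nonempty $I\subset\Gamma$ put
$$\partial I=\{\gamma\in I:\gamma S\not\subset I\},\qquad 
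\varphi_I(x)=\min\big\{1,\,(d_0(x,X\setminus D_I)-1)_+\big\}.$$
The function $\varphi=\varphi_I$ is 1-Lipschitz for $d_0$ and has compact support in $D_I$. If $\gamma S\subset I$ and $x\in\gamma F$, then the open $d_0$-ball of radius 2 about $x$ lies in $D_I$, so $\varphi(x)=1$. Hence, by (A2),
$$\chi_{I\setminus\partial I}\le\varphi^2\le\chi_I,\qquad |d\varphi|^2\le c\,\chi_{\partial I}\qquad\text{a.e.}\tag{1}$$

Every Lipschitz function with compact support in $D_I$ lies in $\mathcal Q(D_I)$. Indeed, mollification approximates it uniformly and in $H^1$, with supports in a fixed compact set, and $V\in L^1_{\rm loc}$. Multiplication by $\varphi$ is bounded in the form norm, so by density it maps $\mathcal Q(X)$ into $\mathcal Q(D_I)\subset\mathcal Q(X)$.

The product rule gives $|d(\varphi u)|^2=d(\varphi^2u)\cdot du+|d\varphi|^2u^2$. Adding $V\varphi^2u^2$ and integrating, we obtain
$$Q(\varphi u)=\langle\varphi u,\varphi Hu\rangle+\langle u,|d\varphi|^2u\rangle\qquad(u\in\operatorname{dom}H).\tag{2}$$

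### The basic inequality

Call $u_1,\dots,u_m\in L^2(X)$ a *Bessel family* if $\sum_i\langle u_i,v\rangle^2\le\|v\|^2$ for all $v$. Orthonormal families are Bessel. The image of a Bessel family under a linear contraction is Bessel. Every member of a Bessel family has norm at most 1.

**Lemma 1.** *Let $\varphi=\varphi_I$ and $\mu\in\mathbb R$. Every Bessel family $u_1,\dots,u_m\in\operatorname{dom}H$ satisfies*
$$\sum_i\Big(\langle\varphi u_i,\varphi(\mu-H)u_i\rangle-\langle u_i,|d\varphi|^2u_i\rangle\Big)\le R^I(\mu).$$

*Proof.* Let $(\psi_k)$ be an orthonormal eigenbasis of $H^{D_I}$, with eigenvalues $\lambda_k$, and extend each $\psi_k$ by zero. By (2), and since $\varphi u_i\in\mathcal Q(D_I)$, the left side equals
$$\sum_i\big(\mu\|\varphi u_i\|^2-Q(\varphi u_i)\big)=\sum_k(\mu-\lambda_k)\sum_i\langle u_i,\varphi\psi_k\rangle^2 .$$
Each inner sum lies between $0$ and $\|\varphi\psi_k\|^2\le1$. ∎

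For the rest of this section, fix $\lambda>0$ and write
$$\Pi=1_{(-\infty,\lambda)}(H),\qquad T=(\lambda-H)_+=(\lambda-H)\Pi .$$
Since $H\ge0$, we have $\operatorname{ran}\Pi\subset\operatorname{dom}H$ and $0\le T\le\lambda\Pi$.

### First application: local traces

**Lemma 2.** *There is $K(\lambda)<\infty$, depending only on $\lambda$, $c$ and $(X,g_0,\Gamma,F)$, such that $\operatorname{tr}(\chi_\gamma\Pi)\le K(\lambda)$ for all $\gamma\in\Gamma$.*

*Proof.* Let $\sigma_k\to\infty$ be the Dirichlet eigenvalues of the Laplacian of $g_0$ on $D_S$, or equivalently on any translate $D_{\gamma S}$. By (A2) and $V\ge0$, the Rayleigh quotient of $H$ is at least $c^{-n-1}$ times that of this Laplacian. So min–max gives, for all $\gamma$ and $\mu$,
$$R^{\gamma S}(\mu)\le r(\mu):=\sum_k(\mu-c^{-n-1}\sigma_k)_+<\infty .$$

Fix $m\in\mathbb N$ and put
$$M=\sup\Big\{\sum_{i=1}^m\|\chi_\gamma u_i\|^2:\ \gamma\in\Gamma,\ \ u_1,\dots,u_m\text{ a Bessel family in }\operatorname{ran}\Pi\Big\}.$$
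Then $M\le m<\infty$. We bound $M$ independently of $m$.

Take any such $\gamma$ and $(u_i)$, and let $\varphi=\varphi_{\gamma S}$. By (1), $\chi_\gamma\le\varphi^2\le\chi_{\gamma S}$ and $|d\varphi|^2\le c\chi_{\gamma S}$. Since $\lambda^{-1}H\Pi$ is a contraction, $(\lambda^{-1}Hu_i)$ is also a Bessel family in $\operatorname{ran}\Pi$. Applying the definition of $M$ on each of the $|S|$ cells of $D_{\gamma S}$ gives
$$\sum_i\|\varphi u_i\|^2\le|S|M,\qquad\sum_i\|\varphi Hu_i\|^2\le\lambda^2|S|M,\qquad\sum_i\langle u_i,|d\varphi|^2u_i\rangle\le c|S|M .$$
Lemma 1 and the Cauchy–Schwarz inequality now yield, for $\mu>0$,
$$\mu\sum_i\|\chi_\gamma u_i\|^2\le\mu\sum_i\|\varphi u_i\|^2\le r(\mu)+(\lambda+c)|S|M .$$
Taking the supremum over $\gamma$ and $(u_i)$, we get
$$\mu M\le r(\mu)+(\lambda+c)|S|M .$$
Choose $\mu=(\lambda+c)|S|+1$. As $M$ is finite, it follows that $M\le r(\mu)=:K(\lambda)$.

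Finally, $\operatorname{tr}(\chi_\gamma\Pi)=\sum_i\|\chi_\gamma u_i\|^2$ for an orthonormal basis $(u_i)$ of $\operatorname{ran}\Pi$. We have just bounded every partial sum by $K(\lambda)$. ∎

### Second application: the effect of the boundary

**Lemma 3.** *For every finite nonempty $I\subset\Gamma$,*
$$0\le\operatorname{tr}\big(\chi_I(\lambda-H)_+\big)-R^I(\lambda)\le(\lambda+c)\,K(\lambda)\,|\partial I| .$$

*Proof.* The Dirichlet eigenfunctions $\psi_k$ lie in $\mathcal Q(X)$. By the spectral theorem for $H$,
$$\lambda-\lambda_k=\lambda\|\psi_k\|^2-Q(\psi_k)\le\langle\psi_k,T\psi_k\rangle .$$
The right side is nonnegative. Taking positive parts and summing over $k$ gives $R^I(\lambda)\le\operatorname{tr}(\chi_IT)$.

For the second inequality let $\varphi=\varphi_I$, and let $(u_i)$ be an orthonormal basis of $\operatorname{ran}\Pi$. By (1) and Lemma 2, $\Pi\varphi^2\Pi$ is trace class. So the following series converges absolutely, and by cyclicity of the trace
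$$\sum_i\langle\varphi u_i,\varphi(\lambda-H)u_i\rangle=\operatorname{tr}(\Pi\varphi^2\Pi\,T)=\operatorname{tr}(T^{1/2}\varphi^2T^{1/2})=\operatorname{tr}(\varphi^2T).$$
Apply Lemma 1 with $\mu=\lambda$ to the finite initial segments of $(u_i)$ and pass to the limit. Together with (1) and $T\le\lambda\Pi$, this gives
$$R^I(\lambda)\ge\operatorname{tr}(\varphi^2T)-\operatorname{tr}(|d\varphi|^2\Pi)\ge\operatorname{tr}(\chi_IT)-(\lambda+c)\operatorname{tr}(\chi_{\partial I}\Pi).$$
By Lemma 2, the last trace is at most $K(\lambda)|\partial I|$. ∎

## 4. Averaging

### Measurability

**Lemma 4.** *For every Borel set $A\subset X$ and every bounded Borel function $f:[0,\infty)\to[0,\infty)$, the map $\omega\mapsto\operatorname{tr}(1_Af(H_\omega))$ is measurable.*

*Proof.* For each member of a compact exhaustion of $X$, choose a countable $C^1$-dense set among the smooth functions supported in it. The union $\mathcal C$ of these sets is a form core for every $H_\omega$, because $V_\omega\in L^1_{\rm loc}$.

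Multiplication by $w_\omega=(d\mathrm{vol}_\omega/d\mathrm{vol}_0)^{1/2}$ is unitary from $L^2(\mathrm{vol}_\omega)$ to the fixed space $L^2(\mathrm{vol}_0)$, and it commutes with $1_A$. Put $G_\omega=w_\omega(H_\omega+1)^{-1}w_\omega^{-1}$. Completing the square gives
$$\langle h,G_\omega h\rangle_0=\sup_{u\in\mathcal C}\Big(2\langle h,w_\omega u\rangle_0-Q_\omega(u)-\|u\|_\omega^2\Big)\qquad\big(h\in L^2(\mathrm{vol}_0)\big).$$
By (A1) and Fubini's theorem, this is a countable supremum of measurable functions of $\omega$.

By polarization, all matrix elements of $G_\omega$ are measurable. Multiplying matrices in an orthonormal basis gives the same for $p(G_\omega)$ when $p$ is a polynomial. The property is preserved under bounded pointwise limits of $p$, so it holds for all bounded Borel functions $p$ on $[0,1]$.

Take $p(t)=f(1/t-1)$ for $t>0$, and $p(0)=0$. The trace in question is then $\sum_k\langle e_k,p(G_\omega)e_k\rangle_0$, where $(e_k)$ is an orthonormal basis of $L^2(A,\mathrm{vol}_0)$. ∎

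### The ergodic theorem

We use the following result of Lindenstrauss [L, Theorem 1.2].

> Let a countable group $\Gamma$ act ergodically, by measure preserving maps, on a probability space. Let $A_j\subset\Gamma$ be finite nonempty sets such that $|\gamma A_j\triangle A_j|/|A_j|\to0$ for all $\gamma$, and $\sup_j|\bigcup_{k<j}A_k^{-1}A_j|/|A_j|<\infty$. Then for every integrable $h$, almost surely $|A_j|^{-1}\sum_{\gamma\in A_j}h(\gamma\omega)\to\mathbb Eh$.

If $(I_j)$ is admissible, the sets $A_j=I_j^{-1}$ satisfy these hypotheses, since $\bigcup_{k<j}A_k^{-1}A_j=(I_jI_{j-1}^{-1})^{-1}$. So for bounded measurable $h$,
$$\frac1{|I_j|}\sum_{\gamma\in I_j}h(\gamma^{-1}\omega)\longrightarrow\mathbb Eh\qquad\text{almost surely.}\tag{3}$$

### Proof of the Theorem

By Lemma 4 and monotone convergence, $\rho$ is a Borel measure, carried by $[0,\infty)$. By Lemma 2, $N$ is finite. For $\lambda>0$ put
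$$h_\lambda(\omega)=\operatorname{tr}\big(1_F(\lambda-H_\omega)_+\big),\qquad v(\omega)=\mathrm{vol}_\omega(F).$$
Both functions are measurable. We have $0\le h_\lambda\le\lambda K(\lambda)$, and by (A2), $v$ lies between two positive constants. By (A3),
$$\operatorname{tr}\big(\chi_I(\lambda-H_\omega)_+\big)=\sum_{\gamma\in I}h_\lambda(\gamma^{-1}\omega),\qquad\mathrm{vol}_\omega(D_I)=\sum_{\gamma\in I}v(\gamma^{-1}\omega).$$
Moreover,
$$|\partial I_j|\le\sum_{s\in S}|I_js\setminus I_j|=o(|I_j|).$$

Let $\Omega'$ be the set of full measure on which (3) holds for $v$ and for all $h_\lambda$ with rational $\lambda>0$. Fix $\omega\in\Omega'$ and write $N_j=N_\omega^{I_j}$. Lemma 3 gives
$$\int_{-\infty}^\lambda N_j(t)\,dt=\frac{R_\omega^{I_j}(\lambda)}{\mathrm{vol}_\omega(D_{I_j})}\longrightarrow\frac{\mathbb Eh_\lambda}{\mathbb Ev}=\int(\lambda-t)_+\,d\rho(t)=\int_{-\infty}^\lambda N(t)\,dt$$
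for every rational $\lambda>0$. For $\lambda\le0$ the first and last integrals vanish. Hence $\int_a^bN_j\to\int_a^bN$ for all rational $a<b$.

Now let $\lambda\in\mathbb R$, and choose rationals $a<b<\lambda<a'<b'$. Since $N_j$ is nondecreasing,
$$\frac1{b-a}\int_a^bN_j\ \le\ N_j(\lambda)\ \le\ \frac1{b'-a'}\int_{a'}^{b'}N_j .$$
Letting $j\to\infty$ and using that $N$ is nondecreasing, we obtain
$$N(a)\le\liminf_jN_j(\lambda)\le\limsup_jN_j(\lambda)\le N(b').$$
If $\rho(\{\lambda\})=0$, then $N$ is continuous at $\lambda$. Letting $a\uparrow\lambda$ and $b'\downarrow\lambda$ completes the proof. ∎

## 5. Remarks

**1. The ergodic theorem is necessary.** We did not assume that $X$ is connected. Take $X=\Gamma\times(\mathbb R/2\pi\mathbb Z)$ with the flat metric, and let $B\subset\Omega$ be an event. Let $V_\omega$ equal $1-1_B(\gamma^{-1}\omega)$ on the circle with index $\gamma$. All eigenvalues are integers, and
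$$2\pi N_\omega^{I}(\tfrac12)=\frac1{|I|}\sum_{\gamma\in I}1_B(\gamma^{-1}\omega),\qquad 2\pi N(\tfrac12)=\mathbb P(B).$$
So the Theorem implies (3) for indicator functions, and by uniform approximation for all bounded $h$. This is exactly the statement we quoted it for.

**2. The choice of fundamental domain.** By Lemma 4 and (A3), the set functions $A\mapsto\mathbb E\operatorname{tr}(1_Af(H_\omega))$ and $A\mapsto\mathbb E\,\mathrm{vol}_\omega(A)$ are $\Gamma$-invariant measures on $X$ that vanish on null sets. Such a measure gives the same mass to every measurable fundamental domain. Any of these may therefore replace $F$ in the definition of $\rho$.

**3. The other statements attached to Theorem 4 of [LPV].** Apply (3) to $h(\omega)=\operatorname{tr}(1_F1_{(-\infty,\lambda)}(H_\omega))$ for rational $\lambda$, and use monotonicity in $\lambda$. This shows that almost surely
$$\frac{\operatorname{tr}\big(\chi_{I_j}1_{(-\infty,\lambda)}(H_\omega)\big)}{\mathrm{vol}_\omega(D_{I_j})}\longrightarrow N(\lambda)$$
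at all continuity points of $N$, which is the corollary stated there. Potentials that are uniformly bounded below are covered by adding a constant.
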